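# Boundary value problems for three dimensional Beltrami flows with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve boundary value problems of Grad–Rubin type for three dimensional steady Euler flows with constant Bernoulli function, or equivalently for nonlinear force-free magnetic fields. No smallness or symmetry is assumed. In a periodic channel we prescribe the normal velocity and normal vorticity at the inlet, and one oblique component of the velocity at the outlet. A solution obeying the maximum principle exists for all compatible data exactly when this component is tilted in an irrational direction. We also obtain solutions for data of any size in a half-space, outside a star-shaped body and in a shell, with the vorticity prescribed on the streamlines that return to the boundary. In bounded domains we prescribe an arbitrarily large twist.

## 1. Introduction

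The steady incompressible Euler equations in a three dimensional domain $\Omega$ are

$$v\cdot\nabla v=-\nabla p,\qquad \operatorname{div}v=0. \tag{1.1}$$

We study solutions whose Bernoulli function $p+\frac12|v|^2$ is constant and whose vorticity has the form

$$\operatorname{curl}v=\alpha v,\qquad \operatorname{div}v=0. \tag{1.2}$$

The function $\alpha$ is an unknown, and it is constant along streamlines. If $v$ is read as a magnetic field, (1.2) describes force-free magnetohydrostatic (MHS) equilibria, the standard model of the solar corona.

Grad and Rubin [19] proposed to prescribe the normal component of $v$ on the boundary and the value of $\alpha$ where the field enters. We ask which conditions of this kind can be met when the data are large. The problems we treat are listed in Table 1, where $\nu$ is the inward unit normal and $v_h=(v_1,v_2)$.

| BVC | Domain | Conditions on $v$ | Condition on $\alpha$ |
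|---|---|---|---|
| (I) | channel | $v_3=g$ on $\Gamma$, $\ v_3+\mu\cdot v_h=h$ on $\Sigma$ | $\alpha=\alpha_0$ wherever the fluid enters |
| (II) | shell | $v\cdot\nu=g$ on $\Gamma$, $\ v\times\nu=0$ on $\Sigma$ | $\alpha=\alpha_0$ at the start of streamlines returning to $\Gamma$ |
| (III) | exterior domain or half-space | $v\cdot\nu=g$ on $\Gamma$, $\ v\in L^2$ | as in (II) |
| (IV) | bounded domain | $v\cdot\nu=g$ on $\Gamma$ | $\int\alpha\,dl=\theta$ along entering streamlines |

*Table 1. The boundary value conditions.*

We call a bounded smooth domain *star-shaped* if $x\cdot n>0$ for its outer normal $n$. The domains are as follows.

- In (I), $\Omega=\mathbb T^2\times(0,L)$ with $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, $\Gamma=\{x_3=0\}$ and $\Sigma=\{x_3=L\}$. The vector $\mu\in\mathbb R^2$ is constant. We also fix the number $J=\int_\Sigma\mu^\perp\cdot v_h$, where $\mu^\perp=(-\mu_2,\mu_1)$.
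- In (II), $\Omega=D\setminus K$, where $D$ is star-shaped and $K\subset D$ is the closure of a star-shaped domain. Here $\Gamma=\partial K$ and $\Sigma=\partial D$.
- In (III), $\Omega=\mathbb R^3\setminus K$ and $\Gamma=\partial K$, with $K$ as in (II) or $K=\{x_3\le1\}$.
- In (IV), $\Omega$ is smooth, bounded and simply connected, $\Gamma=\partial\Omega$ is connected, and $\int_\Gamma g=0$.

### Previous results

Alonso-Orán and Velázquez [2] examined which boundary conditions are solvable in a two dimensional channel. Their large-data results use the Grad–Shafranov reduction, which needs a symmetry. Their other results use the vorticity transport method of Alber [1] and are perturbative. The later work on tangential boundary conditions in three dimensions, general domains and exterior domains [3, 23, 24] is also perturbative, as is the Nash–Moser construction of [10].

For constant $\alpha$, system (1.2) is linear [9]. For nonconstant $\alpha$, Bineau [7] solved the Grad–Rubin problem near an irrotational field. Kaiser, Neudert and von Wahl [20] treated exterior domains with small $\alpha$, and Enciso, Poyato and Soler [15] perturbed fields with constant $\alpha$. The closest result to ours is that of Boulmezaoud and Amari [8], who obtained weak solutions in bounded domains when $\|\alpha_0\|_\infty$ is below a constant depending on the domain. The recent non-symmetric toroidal equilibria [18, 21] are tangent to the boundary and do not concern inflow data.

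In the opposite direction, Aly [5] bounded the energy of force-free fields in unbounded regions and showed that $\alpha$ cannot be arbitrarily large there. Coronal codes based on the Grad–Rubin iteration set $\alpha=0$ on field lines leaving the computational domain [16]. The iteration sometimes fails to converge, and it has been suggested that a solution may then not exist [13]. We know of no earlier existence theorem for these problems with a general bounded $\alpha_0$, free of smallness and symmetry assumptions.

### Main results: novelties and key ideas

We prove that **all four problems have solutions for data of any size** (Theorems 2.1, 3.1, 3.2 and 4.1). In (I) the vector $\mu$ may be arbitrarily small, but its components must be rationally independent. The velocity is log-Lipschitz and $\alpha$ is bounded. Stagnation points, tangency points and chaotic streamlines are all allowed. For smooth data in (I)–(III), the solution is smooth on the open set swept out by the streamlines on which $\alpha_0$ is imposed.

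As in [1, 8], we alternate between a transport problem and a div-curl problem. Transport preserves the bound $|\alpha|\le M$, so the resulting map has linear growth. It has a fixed point as soon as exact solutions of (1.2) with $|\alpha|\le M$ obey an a priori bound. With the normal component prescribed on the whole boundary, eigenfields of curl rule out such a bound. We use conservation of momentum to exclude the eigenfields.

In (I), an unbounded sequence of solutions would produce a nonzero solution with zero data. The oblique condition turns its horizontal momentum flux into $-\int_\Sigma v_3^2$, and this flux must vanish. Irrationality of $\mu$ then forces the whole velocity to vanish on $\Sigma$, and unique continuation gives a contradiction. The argument resembles Rellich's uniqueness proof under a radiation condition. In (II) and (III) we use Aly's virial bound, and what is new is to turn it into an existence theorem.

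Two restrictions are shown to be necessary. Theorem 2.1 fails for every rationally dependent $\mu$, including $\mu=0$. In (II) and (III), large values of $\alpha$ cannot be imposed on the whole inflow set.

We do not prove uniqueness, and we do not treat a nonconstant Bernoulli function. In (I)–(III), $\alpha$ is bounded but not prescribed on streamlines that never meet the boundary. We leave open whether the problem with $\mu=0$ becomes solvable for all data if $\alpha$ may exceed the bounds of $\alpha_0$ on those streamlines.

### Notation

$LL$ is the space of bounded functions with modulus of continuity $Cr\log(e+1/r)$. The tangential part of $v$ on $\partial\Omega$ is $v_t$.

A *Beltrami flow* is a pair $(v,\alpha)\in C(\overline\Omega)\times L^\infty(\Omega)$ satisfying (1.2) in the sense of distributions. Then $v\in H^1_{\rm loc}(\Omega)$, equation (1.1) holds with $p=-\frac12|v|^2$, and

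$$\operatorname{div}\big(v\otimes v-\tfrac12|v|^2I\big)=0. \tag{1.3}$$

The inflow set is $\partial\Omega_-=\{v\cdot\nu>0\}$, with the measure $d\sigma=v\cdot\nu\,dS$. The streamline from $x\in\partial\Omega_-$ is $X(t,x)$, $0<t<\tau(x)$. It is stopped if it meets $\partial\Omega$ again, at a point $e(x)$. The union of these streamlines is $U(v)$.

The boundary value $\operatorname{tr}\alpha$ is defined by

$$\int_\Omega\alpha\,v\cdot\nabla\zeta=-\int_{\partial\Omega}(\operatorname{tr}\alpha)(v\cdot\nu)\,\zeta,\qquad\zeta\in C^1_c(\overline\Omega). \tag{1.4}$$

We show in Section 2.1 that it exists, and that $\alpha=\operatorname{tr}\alpha(x)$ along almost every streamline $X(\cdot,x)$.

### Plan of the paper

Section 2 treats (I) and contains the tools used for all four problems. Section 3 treats (II) and (III), and Section 4 treats (IV). Section 5 gives the magnetic formulation.

## 2. Boundary value problem (I) for the steady Euler equation

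**Theorem 2.1.** *Let $L>0$ and $\mu\in\mathbb R^2$.*

*(a) Suppose that $\mu\cdot k\ne0$ for all $k\in\mathbb Z^2\setminus\{0\}$. Let $g\ge0$ and $h$ be Lipschitz, let $J\in\mathbb R$, and let $\alpha_0\in L^\infty(\partial\Omega)$ satisfy $\int_\Gamma\alpha_0g=0$. Then there is a Beltrami flow in $\mathbb T^2\times(0,L)$ with*

$$v_3=g\ \text{ on }\Gamma,\qquad v_3+\mu\cdot v_h=h\ \text{ on }\Sigma,\qquad\int_\Sigma\mu^\perp\cdot v_h=J, \tag{2.1}$$

$$\operatorname{tr}\alpha=\alpha_0\ \text{ a.e. on }\partial\Omega_-,\qquad\operatorname{ess\,inf}\alpha_0\le\alpha\le\operatorname{ess\,sup}\alpha_0. \tag{2.2}$$

*It satisfies*

$$\|v\|_{LL}\le C(L,\mu,\|\alpha_0\|_\infty)\big(\|g\|_{\rm Lip}+\|h\|_{\rm Lip}+|J|\big).$$

*If $g,h,\alpha_0$ are smooth, then $v$ and $\alpha$ are smooth in the open set $U(v)$.*

*(b) If $\mu\cdot k=0$ for some $k\in\mathbb Z^2\setminus\{0\}$, there are smooth data as in (a) for which no Beltrami flow satisfies (2.2) and the first two conditions in (2.1).*

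**Remark 2.2.** The condition $\int_\Gamma\alpha_0g=0$ is necessary, by (2.4) below. When $g>0$, the theorem therefore allows every bounded normal vorticity of mean zero at the inlet. Fluid may also enter through part of $\Sigma$, and $\alpha_0$ is then imposed there too.

### 2.1. The building blocks: the transport problem and the div-curl system

Let $v\in C(\overline\Omega)$ be divergence free and let $d$ be the distance to $\partial\Omega$. Fix a smooth nonincreasing $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For $\zeta\in C_c^1(\overline\Omega)$ put $\zeta_\varepsilon=\zeta\chi(d/\varepsilon)$. Then

$$\lim_{\varepsilon\to0}\int_\Omega|v\cdot\nabla\zeta_\varepsilon|=\int_{\partial\Omega}|\zeta|\,|v\cdot\nu|. \tag{2.3}$$

Suppose that $\alpha\in L^\infty$ and $\operatorname{div}(\alpha v)=0$. Replacing $\zeta$ by $\zeta_\varepsilon$ does not change the left side of (1.4), so that side is bounded by $\|\alpha\|_\infty\int_{\partial\Omega}|\zeta||v\cdot\nu|$. Hence $\operatorname{tr}\alpha$ exists, is unique a.e. on $\{v\cdot\nu\ne0\}$, and is bounded by $\|\alpha\|_\infty$. For a Beltrami flow, integration by parts gives

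$$\int_{\partial\Omega}(\operatorname{tr}\alpha)(v\cdot\nu)\,\zeta=\int_{\partial\Omega}(v\times\nabla\zeta)\cdot\nu,\qquad\zeta\in C_c^\infty(\overline\Omega). \tag{2.4}$$

Passing to the limit in (1.4) gives the following closure property.

**(C)** Let $\operatorname{div}v_n=\operatorname{div}(\alpha_nv_n)=0$, with $v_n\to v$ locally uniformly in $\overline\Omega$ and $\alpha_n\overset*\rightharpoonup\alpha$ in $L^\infty$. Then $\operatorname{div}(\alpha v)=0$, and $(\operatorname{tr}\alpha_n)(v_n\cdot\nu)$ converges locally weak-$*$ to $(\operatorname{tr}\alpha)(v\cdot\nu)$. In particular, if $\operatorname{tr}\alpha_n\to b$ a.e. on a subset of $\{v\cdot\nu\neq0\}$, then $\operatorname{tr}\alpha=b$ a.e. on that subset.

Now assume also that $v\in H^1_{\rm loc}(\Omega)$ and that $v$ is locally log-Lipschitz in $\overline\Omega$. By Osgood's lemma, streamlines are unique. They depend continuously on $v$ and Hölder continuously on the initial point. Mollifying $v$ shows that the flow preserves volume.

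An end of a streamline on $\partial\Omega$ is *transversal* if $v\cdot\nu\ne0$ there. Near such an end, $d$ is strictly monotone along the streamlines of every nearby field. This gives a stability property.

**(S)** A streamline from an interior point or an inflow point that reaches $\partial\Omega$ transversally continues to do so under small changes of the initial point and small uniform changes of $v$. Its end point, travel time and length vary continuously.

**Lemma 2.3.** *Let $v$ be as above.*

*(a) The set $U(v)$ is open, and for measurable $f\ge0$,*

$$\int_{U(v)}f=\int_{\partial\Omega_-}\int_0^{\tau(x)}f(X(t,x))\,dt\,d\sigma(x).$$

*(b) For a.e. $y\in\Omega$, every end on $\partial\Omega$ of the streamline through $y$ is transversal. For $\sigma$-a.e. $x$, the streamline from $x$ either exits transversally or is unbounded.*

*(c) If $\alpha\in L^\infty$ and $\operatorname{div}(\alpha v)=0$, then $\alpha(X(t,x))=\operatorname{tr}\alpha(x)$ for a.e. $(t,x)$.*

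*(d) Let $\Omega$ be bounded and $b\in L^\infty(\partial\Omega_-)$. Put $\alpha=b(x)$ on the streamline from $x$, and $\alpha=0$ outside $U(v)$. Then*

$$\int_\Omega\alpha\,v\cdot\nabla\zeta=\int_{\partial\Omega_-}b(x)\big(\zeta(e(x))-\zeta(x)\big)\,d\sigma(x).$$

*In particular, $\operatorname{div}(\alpha v)=0$ and $\operatorname{tr}\alpha=b$ on $\partial\Omega_-$.*

*Proof.* (a) By uniqueness and by (S) for $-v$, the set $U(v)$ is open and $X$ is a homeomorphism from $\{0<t<\tau(x)\}$ onto it. The pullback of Lebesgue measure is invariant under translations in $t$, so it has the form $dt\,d\sigma'$.

Let $\zeta$ be supported near a point of $\partial\Omega_-$. Every point of $\Omega\cap\operatorname{supp}\zeta$ is then $X(t,x)$ with $t$ small, and

$$\int_\Omega v\cdot\nabla\zeta=\iint\partial_t(\zeta\circ X)\,dt\,d\sigma'=-\int\zeta\,d\sigma'.$$

The divergence theorem gives $\sigma'=\sigma$.

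(b) Let $E\Subset\Omega$ be a Borel set whose points $y$ reach $\partial\Omega$, at $e(y)$, within time $T$. For small $\varepsilon$, the value $\zeta(e(y))$ is the integral of $v\cdot\nabla\zeta_\varepsilon$ along the streamline from $y$. Since volume is preserved,

$$\Big|\int_E\zeta(e(y))\,dy\Big|\le T\int_\Omega|v\cdot\nabla\zeta_\varepsilon|.$$

By (2.3), the image under $e$ of Lebesgue measure on $E$ is at most $T|v\cdot\nu|\,dS$. It gives no mass to $\{v\cdot\nu=0\}$. Applying this to $\pm v$ proves the first claim.

By (a), $\sigma$-a.e. streamline spends a finite time in each bounded set. If such a streamline is bounded, it must exit. The first claim and (a) show that the exit is almost always transversal.

(c) Let $\alpha^\varepsilon$ be a mollification of $\alpha$. As $v\in W^{1,1}_{\rm loc}$, the commutator lemma of DiPerna and Lions [14] gives $v\cdot\nabla\alpha^\varepsilon\to0$ in $L^1_{\rm loc}$. Integrating along the volume preserving flow shows that $\alpha$ is a.e. invariant under it. By (a), $\alpha\circ X$ is a.e. a function of $x$ alone. The test functions used in (a) identify this function with $\operatorname{tr}\alpha$.

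(d) The formula follows from (a) and (b). For the last assertion, note that exit points do not belong to $\partial\Omega_-$. ∎

We turn to the div-curl problem in the bounded cases (I), (II) and (IV), with $\mu\neq0$ in (I). Call $\omega\in L^\infty(\Omega)$ *admissible* if $\int_\Omega\omega\cdot\nabla\zeta=0$ for all smooth $\zeta$ that

- are constant on each of $\Gamma$ and $\Sigma$, in case (I);
- vanish on $\Gamma$, in cases (II) and (IV).

An admissible field is divergence free and has zero flux through each boundary component. In case (II) its normal trace vanishes on $\Sigma$. Put $N=\|g\|_{\rm Lip}+\|h\|_{\rm Lip}+|J|$, omitting $h$ and $J$ outside case (I).

**Proposition 2.4.** *Let $\omega$ be admissible and $f\in L^\infty(\Omega)$, with $f=0$ in cases (I) and (IV). There is a unique $v\in C(\overline\Omega)$ with $\operatorname{curl}v=\omega$ and $\operatorname{div}v=f$ that satisfies the conditions on $v$ in Table 1, including the last condition of (2.1) in case (I). Moreover,*

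$$\|v\|_{LL}\le C\big(\|\omega\|_\infty+\|f\|_\infty+N\big).$$

*Proof.* We first extend $\omega$ to a bounded divergence free field $\tilde\omega$.

In case (I), extend $\omega_3$ evenly and $\omega_h$ oddly in $x_3$. This gives a field of mean zero on $\mathbb T^2\times(\mathbb R/2L\mathbb Z)$.

In the other cases, pull back the closed flux two-form of $\omega$ by reflection across $\partial\Omega$, and cut it off in an outer collar. The resulting divergence is bounded and has integral zero on each component of the collar. Bogovskii's operator removes it by a correction in $W^{1,4}_0\subset L^\infty$.

Set

$$w=\operatorname{curl}(-\Delta)^{-1}\tilde\omega+\nabla\Delta^{-1}(f\mathbf 1_\Omega).$$

Then $w$ has the required curl and divergence in $\Omega$. Its norm in the Zygmund space $Z=(C^{0,1/2},C^{1,1/2})_{1/2,\infty}$ is at most $C(\|\omega\|_\infty+\|f\|_\infty)$. Recall that ${\rm Lip}\subset Z\subset LL$; see [25] for these spaces.

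We seek $v=w+\nabla\varphi+c$, with $\varphi$ harmonic and $\partial_\nu\varphi=g-w\cdot\nu$ on $\Gamma$. The constant horizontal vector $c$ is present only in case (I).

In case (IV) this is a solvable Neumann problem. In case (II), admissibility says that $w_t$ is closed on the topological sphere $\Sigma$. Thus $w_t=\nabla_\Sigma\psi$, and we impose $\varphi=-\psi$ on $\Sigma$.

In case (I) we impose

$$(\partial_3+\mu\cdot\nabla_h)\varphi+\mu\cdot c=h-w_3-\mu\cdot w_h\quad\text{on }\Sigma.$$

Each Fourier mode $k\ne0$ of $\varphi$ is uniquely determined, because

$$|k|\sinh(|k|L)+i(\mu\cdot k)\cosh(|k|L)\ne0.$$

The zero mode determines the mean of $\partial_3\varphi$ and $\mu\cdot c$, and $J$ determines $\mu^\perp\cdot c$.

These are regular elliptic problems. By the Schauder estimates, the map from boundary data to $\nabla\varphi+c$ is bounded in $C^{0,1/2}$ and in $C^{1,1/2}$. In case (II) we define it on all tangential fields by $\psi=\Delta_\Sigma^{-1}\operatorname{div}_\Sigma w_t$. By interpolation it is bounded in $Z$.

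Finally, the difference of two solutions has the form $\nabla\varphi+c$ with zero boundary data, and so vanishes. ∎

**Lemma 2.5.** *Let $(v,\alpha)$ be a Beltrami flow with $v$ locally log-Lipschitz in $\overline\Omega$. Suppose that $\operatorname{tr}\alpha$ and $v\cdot m$ are smooth on an open set $O\subset\partial\Omega_-$, for a smooth field $m$ transversal to $\partial\Omega$. Then $v$ and $\alpha$ are smooth in the union $U_O$ of the streamlines from $O$.*

*Proof.* By Lemma 2.3(c), $\alpha=(\operatorname{tr}\alpha)\circ\pi$ in $U_O$, where $\pi$ gives the starting point of a streamline. By transversality, $\pi$ is locally Hölder continuous in $U_O\cup O$.

Suppose that $v,\alpha\in C^{k,\gamma}$ near a compact initial arc of a streamline. Locally, $\alpha v$ has a vector potential $w\in C^{k+1,\gamma}$, given by the regularized Poincaré operator [12]. Then $v=w+\nabla\varphi$, where $\Delta\varphi\in C^{k,\gamma}$ and $m\cdot\nabla\varphi\in C^{k+1,\gamma}$ on $O$. Schauder theory gives $v\in C^{k+1,\gamma}$ near the arc. Hence $\pi$ and $\alpha$ have the same regularity there, and induction finishes the proof. ∎

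### 2.2. The fixed point argument

Fix one of the bounded problems and its velocity data. Let $\mathcal V$ be the set of fields given by Proposition 2.4 with $f=0$, as $\omega$ ranges over all admissible fields.

**Proposition 2.6.** *Let $M,R>0$. Suppose that each $v\in\mathcal V$ is assigned a nonempty convex set $T(v)$ of functions $\alpha$, with $\|\alpha\|_\infty\le M$ and $\alpha v$ admissible. Assume the following.*

*(i) If $v_n\to v$ uniformly in $\mathcal V$, $\alpha_n\in T(v_n)$ and $\alpha_n\overset*\rightharpoonup\alpha$, then $\alpha\in T(v)$.*

*(ii) If $v\in\mathcal V$, $\alpha\in T(v)$, $0<\rho\le1$ and $\operatorname{curl}v=\rho\alpha v$, then $\|v\|_\infty\le R$.*

*Then there are $v\in\mathcal V$ and $\alpha\in T(v)$ with $\operatorname{curl}v=\alpha v$.*

*Proof.* The admissible fields with $\|\omega\|_\infty\le MR$ form a convex set $W$, which is compact and metrizable in the weak-$*$ topology. By Proposition 2.4 and the Arzelà–Ascoli theorem, the solution map $\omega\mapsto v$ is continuous from $W$ to $C(\overline\Omega)$. Define

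$$\Phi(\omega)=\{\rho(v)\,\alpha v:\alpha\in T(v)\}\subset W,\qquad\rho(v)=\frac{R}{\max(R,\|v\|_\infty)}.$$

The values of $\Phi$ are nonempty and convex, and its graph is closed by (i). A map with these properties on a compact convex subset of a locally convex space has a fixed point, by the Kakutani–Fan–Glicksberg theorem [17]. There $\operatorname{curl}v=\rho(v)\alpha v$, and (ii) gives $\rho(v)=1$. ∎

The point of this truncation is that its fixed points are exact Beltrami flows, so (1.3) is available for checking (ii).

### 2.3. The a priori estimate

We need a standard unique continuation property, whose proof in the channel is short.

**Lemma 2.7.** *A Beltrami flow in the channel with $v=0$ on $\Sigma$ has $v\equiv0$.*

*Proof.* Let $M=\|\alpha\|_\infty$. Extended by zero, $v$ satisfies (1.2) in $\mathbb T^2\times(0,\infty)$ and lies in $H^1_{\rm loc}$ there. The operator $Av=(\nabla_hv_3,-\operatorname{div}_hv_h)$ is symmetric on $L^2(\mathbb T^2)$. With $\omega=\operatorname{curl}v$ we have $(\partial_3-A)v=(\omega_2,-\omega_1,0)$, so $|(\partial_3-A)v|\le M|v|$.

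Let $\eta(x_3)\geq0$ be smooth, equal to $0$ for $x_3\le\delta/2$ and to $1$ for $x_3\ge\delta$. Put $u=e^{sx_3^2/2}\eta v$. Since $\langle\partial_3u,Au\rangle=0$,

$$\|\partial_3u-(sx_3+A)u\|_2^2\ge-2\langle\partial_3u,(sx_3+A)u\rangle=s\|u\|_2^2.$$

The left side equals $\|e^{sx_3^2/2}(\partial_3-A)(\eta v)\|_2^2$, which is at most $2M^2\|u\|_2^2+C_\delta e^{s\delta^2}$. For $s>2M^2$ it follows that

$$(s-2M^2)\int_{x_3>\delta}|v|^2\le C_\delta.$$

Let $s\to\infty$ and then $\delta\to0$. ∎

**Proposition 2.8.** *Let $\mu$ be as in Theorem 2.1(a), and let $M>0$. Every Beltrami flow satisfying (2.1) and $\|\alpha\|_\infty\le M$ obeys $\|v\|_{LL}\le C(L,\mu,M)N$.*

*Proof.* The field $\operatorname{curl}v$ is admissible by (2.4). By Proposition 2.4 it therefore suffices to bound $\|v\|_\infty$.

If the bound fails, there are flows $(v_n,\alpha_n)$ with $\|v_n\|_\infty=1$, $\|\alpha_n\|_\infty\le M$ and data tending to zero. The $v_n$ are bounded in $LL$. Along a subsequence, $v_n\to v$ uniformly and $\alpha_n\overset*\rightharpoonup\alpha$. The limit is a Beltrami flow with $\|v\|_\infty=1$ that satisfies (2.1) with $g=h=0$ and $J=0$.

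By (1.3), the momentum flux $\int_{\mathbb T^2}v_3\,(\mu\cdot v_h)\,dx_1dx_2$ does not depend on $x_3$. Comparing the two plates gives

$$0=\int_\Gamma v_3\,(\mu\cdot v_h)=\int_\Sigma v_3\,(\mu\cdot v_h)=-\int_\Sigma v_3^2.$$

Thus $v_3=0$ and $\mu\cdot v_h=0$ on $\Sigma$. Formula (2.4) now shows that $\partial_1v_2-\partial_2v_1=0$ on $\Sigma$ in the sense of distributions. The Fourier coefficients of $v_h|_\Sigma$ therefore satisfy

$$k^\perp\cdot\hat v_h(k)=0,\qquad\mu\cdot\hat v_h(k)=0.$$

For $k\ne0$, the vectors $k^\perp$ and $\mu$ are linearly independent because $\mu\cdot k\ne0$. Hence $\hat v_h(k)=0$. For $k=0$, the same conclusion follows from $\mu\cdot\hat v_h(0)=0$ and $J=0$.

So $v=0$ on $\Sigma$. Lemma 2.7 gives $v\equiv0$, a contradiction. ∎

### 2.4. Proof of Theorem 2.1

(a) Let $m_-$ and $m_+$ be the essential bounds of $\alpha_0$. For $v\in\mathcal V$ define

$$T(v)=\{\alpha:\ m_-\le\alpha\le m_+,\ \operatorname{div}(\alpha v)=0,\ \operatorname{tr}\alpha=\alpha_0\text{ a.e. on }\{v\cdot\nu>0\}\}.$$

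This set is convex. To see that it is nonempty, apply Lemma 2.3(d) with $b=\alpha_0-m_-$ and add $m_-$.

If $\alpha\in T(v)$, then $\int_\Gamma(\operatorname{tr}\alpha)g=\int_\Gamma\alpha_0g=0$, because $g\ge0$. By (1.4), $\alpha v$ is admissible.

If $v_n\to v$ uniformly, each point with $v\cdot\nu>0$ has $v_n\cdot\nu>0$ for large $n$. Thus (C) gives hypothesis (i) of Proposition 2.6. Hypothesis (ii) follows from Proposition 2.8, applied to $(v,\rho\alpha)$.

We obtain a solution, and Proposition 2.8 gives its estimate. Smoothness follows from Lemma 2.5, with $m=e_3$ on $\Gamma$ and $m=(\mu,1)$ on $\Sigma$.

(b) Take

$$g=0,\qquad h=\cos(k\cdot x_h),\qquad\alpha_0\equiv\lambda=\big(|k|^2+\pi^2/L^2\big)^{1/2}.$$

A solution would have $\alpha\equiv\lambda$, and hence $\Delta v+\lambda^2v=0$. Its $k$-th Fourier coefficient $\hat v(x_3)$ would satisfy

$$\hat v_3''+(\pi/L)^2\hat v_3=0,\qquad\hat v_3(0)=0,$$

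so that $\hat v_3(L)=0$. The third component of $\operatorname{curl}v=\lambda v$ gives $ik^\perp\cdot\hat v_h=\lambda\hat v_3$. Since $\mu$ is a multiple of $k^\perp$, we get $\mu\cdot\hat v_h(L)=0$. The condition on $\Sigma$ then requires $\hat h(k)=0$, which is false. ∎

## 3. Boundary value problems (II) and (III) for the steady Euler equation

In this section $g$ is Lipschitz with compact support in $\Gamma$, and $\alpha_0\in L^\infty(\Gamma)$. Put

$$E(g)=\int_\Gamma\frac{|x|^2g^2}{x\cdot\nu},\qquad m_-=\min(0,\operatorname{ess\,inf}\alpha_0),\qquad m_+=\max(0,\operatorname{ess\,sup}\alpha_0).$$

Let $\Gamma_{\rm in}=\{x\in\Gamma:g(x)>0\}$. Let $\mathcal R(v)\subset\Gamma_{\rm in}$ be the set of points whose streamline exits transversally through $\Gamma$. It is open by (S).

**Theorem 3.1.** *In the shell of problem (II), for all such $g$ and $\alpha_0$, there is a Beltrami flow with $v\in LL$, $v\times\nu=0$ on $\Sigma$, and*

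$$v\cdot\nu=g\ \text{ on }\Gamma,\quad\ \operatorname{tr}\alpha=\alpha_0\ \text{ a.e. on }\mathcal R(v),\quad\ m_-\le\alpha\le m_+,\quad\ \int_\Omega|v|^2\le E(g). \tag{3.1}$$

*Moreover, $\alpha=0$ a.e. on the streamlines that meet $\Sigma$.*

**Theorem 3.2.** *In the exterior domain or half-space of problem (III), for all such $g$ and $\alpha_0$, there is a Beltrami flow satisfying (3.1), with $v$ locally log-Lipschitz in $\overline\Omega$. Almost every streamline from $\Gamma_{\rm in}\setminus\mathcal R(v)$ is unbounded. If $\alpha_0$ does not change sign, then $\alpha=0$ a.e. on these streamlines.*

**Remark 3.3.** For smooth data, Lemma 2.5 shows that both solutions are smooth on the union of the streamlines from $\mathcal R(v)$. The set $\mathcal R(v)$ is part of the unknown. Proposition 3.5 shows that it cannot be replaced by $\Gamma_{\rm in}$.

### 3.1. The virial identity

The next two statements are, in substance, due to Aly [5].

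**Lemma 3.4.** *Every Beltrami flow satisfying the conditions on $v$ in (II) or (III) obeys*

$$\int_\Omega|v|^2+\int_\Sigma|x\cdot\nu||v|^2+\int_\Gamma(x\cdot\nu)\Big|v_t-\frac{g\,x_t}{x\cdot\nu}\Big|^2=E(g), \tag{3.2}$$

*with $\Sigma=\emptyset$ in case (III).*

*Proof.* Multiply (1.3) by $x$ and integrate. On a bounded region $G$ with inward normal $\nu$, this gives

$$\int_G|v|^2=\int_{\partial G}\big[2(v\cdot x)(v\cdot\nu)-|v|^2(x\cdot\nu)\big]. \tag{3.3}$$

On $\Sigma$ the integrand is $|v|^2(x\cdot\nu)\le0$. On $\Gamma$ it is

$$(g^2-|v_t|^2)(x\cdot\nu)+2g\,v_t\cdot x_t.$$

Completing the square proves (3.2) in case (II). In case (III), take $G=\Omega\cap\{|x|<r\}$. The spherical term is bounded by $r\int_{\Omega\cap\{|x|=r\}}|v|^2$. Since $v\in L^2$, this tends to zero along a sequence $r\to\infty$. ∎

**Proposition 3.5.** *Suppose that $\alpha_0$ is not a.e. zero on $\Gamma_{\rm in}$. For all sufficiently large $\lambda$, no flow as in Lemma 3.4 has $\operatorname{tr}\alpha=\lambda\alpha_0$ a.e. on $\Gamma_{\rm in}$.*

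*Proof.* Choose $\zeta\in C_c^\infty(\Gamma_{\rm in})$ with $\int\alpha_0g\zeta\ne0$. By (2.4) and (3.2),

$$\Big|\int_\Gamma(\operatorname{tr}\alpha)g\zeta\Big|\le\int_\Gamma|v_t||\nabla\zeta|\le C(g,\zeta).$$

This bounds $\lambda$. ∎

### 3.2. Proof of Theorem 3.1

For $v\in\mathcal V$, let $T(v)$ consist of all $\alpha$ with $m_-\le\alpha\le m_+$ and $\operatorname{div}(\alpha v)=0$ such that

$$\operatorname{tr}\alpha=\alpha_0\ \text{ a.e. on }\mathcal R(v),\qquad(\operatorname{tr}\alpha)(v\cdot\nu)=0\ \text{ a.e. on }\Sigma.$$

This set is convex, and the last condition makes $\alpha v$ admissible.

Apply Lemma 2.3(d) with $b=\alpha_0$ on $\mathcal R(v)$ and $b=0$ elsewhere. The right side of the formula there vanishes whenever $\zeta=0$ on $\Gamma$. The resulting function therefore belongs to $T(v)$.

If $v_n\to v$ uniformly, (S) shows that every point of $\mathcal R(v)$ belongs to $\mathcal R(v_n)$ for large $n$. Together with (C), this proves hypothesis (i) of Proposition 2.6.

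Choose $M>0$ with $M\ge\|\alpha_0\|_\infty$. If $\operatorname{curl}v=\rho\alpha v$ as in (ii), then Lemma 3.4 and Proposition 2.4 give

$$\|v\|_2^2\le E(g),\qquad\|v\|_{LL}\le C(M\|v\|_\infty+N).$$

The interpolation inequality $\|v\|_\infty\le\varepsilon\|v\|_{LL}+C_\varepsilon\|v\|_2$ now bounds $\|v\|_\infty$. Thus (ii) holds, and Proposition 2.6 gives the solution. The last assertion follows from Lemma 2.3(b),(c), applied to $\pm v$. ∎

### 3.3. Proof of Theorem 3.2

*Step 1: approximation.* If $K$ is compact, put $K_n=K$. If $K$ is the half-space, let $K_n\subset\{|x|\le2n\}$ be a smooth convex body that agrees with $K$ in $\{|x|<n\}$. For large $n$, let $\Omega_n=\{|x|<3n\}\setminus K_n$, and extend the data by zero to the new part of $\partial K_n$.

Theorem 3.1 gives flows $(v_n,\alpha_n)$ in $\Omega_n$ with $m_-\le\alpha_n\le m_+$ and $\|v_n\|_2^2\le E(g)$. These bounds do not depend on $n$.

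*Step 2: local compactness.* Fix a large $j$ and $\eta\in C_c^\infty(\{|x|<j\})$ with $0\le\eta\le1$. For $n\ge j$, regard $u=\eta^4v_n$ as a field on $\Omega_j$. It vanishes near the outer boundary, has normal component $\eta^4g$ on the inner one, and satisfies

$$|\operatorname{curl}u|+|\operatorname{div}u|\le C\eta^3|v_n|.$$

Let $Q=\max\eta^3|v_n|$. Proposition 2.4 gives $\|u\|_{LL}\le C(1+Q)$, with $C$ independent of $n$.

Suppose that $Q\ge1$, and that the maximum is attained at $y$. Then $|u(y)|=Q\eta(y)$ and $\|u\|_{C^{0,1/2}}\le CQ$. For a small fixed $c>0$, on $\Omega_j\cap\{|x-y|<c\,\eta(y)^2\}$ we have

$$|u|\ge\tfrac12Q\eta(y),\qquad\eta\le2\eta(y).$$

Thus $|v_n|\ge Q\eta(y)^{-3}/32$ on a set of volume at least $c'\eta(y)^6$. It follows that $Q^2\le CE(g)$.

The fields $v_n$ are therefore locally bounded in $LL$. Along a subsequence, $v_n\to v$ locally uniformly in $\overline\Omega$ and $\alpha_n\overset*\rightharpoonup\alpha$. The limit is a Beltrami flow with $v\cdot\nu=g$, and it inherits the bounds on $\alpha$ and on the energy.

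Each point of $\mathcal R(v)$ lies in $\mathcal R(v_n)$ for large $n$. Hence (C) gives $\operatorname{tr}\alpha=\alpha_0$ on $\mathcal R(v)$, and (3.1) is proved. By Lemma 2.3(b), almost all other streamlines from $\Gamma_{\rm in}$ are unbounded.

*Step 3: unbounded streamlines.* Suppose that $\alpha_0\ge0$, so that $\alpha\ge0$; the other sign is symmetric. We use a monotonicity formula of the kind found in the Liouville theorems of Nadirashvili [22] and Chae and Constantin [11].

In the half-space case, move the origin to $\Gamma$. Outside a large ball, $\Omega$ then coincides with a cone $\mathcal C$, and $x\cdot\nu=v\cdot\nu=0$ on its boundary, if it has one. Write $v=v_re_r+v_\perp$, where $e_r=x/|x|$. For large $r$ put

$$G(r)=\int_{\mathcal C\cap\{|x|>r\}}|v|^2,\qquad S_r=\mathcal C\cap\{|x|=r\},\qquad A_r=\mathcal C\cap\{r<|x|<2r\}.$$

Formula (3.3) gives $G(r)=r\int_{S_r}(v_r^2-|v_\perp|^2)$. Therefore

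$$(rG)'=-2r\int_{S_r}|v_\perp|^2.$$

So $rG$ is bounded and $|x||v_\perp|^2$ is integrable at infinity. In particular,

$$\|v\|_{L^2(A_r)}\le Cr^{-1/2},\qquad\|v_\perp\|_{L^2(A_r)}=o(r^{-1/2}).$$

Take $\xi_0\in C_c^\infty(A_1)$ with $0\le\xi_0\le1$, and set $\xi(x)=\xi_0(x/r)$. The identity $\|\nabla u\|_2^2=\|\operatorname{curl}u\|_2^2+\|\operatorname{div}u\|_2^2$ for $u=\xi v$ shows that $\|\nabla(\xi v_r)\|_2\le Cr^{-1/2}$. Also $\alpha v_r=e_r\cdot\operatorname{curl}v_\perp$, because $\operatorname{curl}(v_re_r)$ is orthogonal to $e_r$. Integrating by parts,

$$\int\xi\,\alpha v_r^2=\int v_\perp\cdot\big(\nabla(\xi v_r)\times e_r\big)=o(r^{-1}).$$

Since $0\le\alpha\le m_+$, the Cauchy–Schwarz inequality gives

$$\int\xi\,\alpha|v_r|=o(r),\qquad\int_{A_r}(1-\xi)\,\alpha|v_r|\le Cr\,\|1-\xi_0\|_{L^2(A_1)},$$

where the last constant does not depend on $\xi_0$. The last norm can be made arbitrarily small, so $\int_{A_r}\alpha|v_r|=o(r)$.

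On the other hand, for large $r$ every unbounded streamline from $\Gamma_{\rm in}$ crosses $A_r$. Lemma 2.3(a),(c) gives

$$\int_{A_r}\alpha|v_r|\ge r\int_{\Gamma_{\rm in}\setminus\mathcal R(v)}\operatorname{tr}\alpha\,d\sigma.$$

Hence $\operatorname{tr}\alpha=0$ a.e. on $\Gamma_{\rm in}\setminus\mathcal R(v)$. Lemma 2.3(c) completes the proof. ∎

## 4. Boundary value problem (IV) for the steady Euler equation

The quantity $\frac1{4\pi}\int\alpha\,dl$ is the twist number of a streamline [6]. Prescribing it in place of $\alpha$ controls the vorticity in $L^1$. This lets us keep the normal condition on the whole boundary, with no assumption on its shape.

**Theorem 4.1.** *Let $\Omega$ be as in problem (IV), and let $g$ be Lipschitz with mean zero. Let $\theta$ be measurable on $\Gamma_{\rm in}=\{g>0\}$, with*

$$|\theta(x)|\le M\operatorname{dist}(x,\{g\le0\})$$

*for some $M>0$. Then there is a Beltrami flow with $v\in LL$, $v\cdot\nu=g$ and $\|\alpha\|_\infty\le M$ such that*

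$$\int_{X(\cdot,x)}\alpha\,dl=\theta(x)\quad\text{for a.e. }x\in\Gamma_{\rm in}.$$

*Moreover, $\operatorname{curl}v=0$ a.e. outside $U(v)$.*

**Remark 4.2.** Every Lipschitz function $\theta$ on $\Gamma$ that vanishes on $\{g\le0\}$ is allowed, whatever its size.

*Proof of Theorem 4.1.* For $v\in\mathcal V$, let $\ell_v(x)$ be the length of the streamline from $x$. It is finite for a.e. $x$ and is at least $\operatorname{dist}(x,\{g\le0\})$. Put $\Theta=\int_{\Gamma_{\rm in}}|\theta|g$, and define

$$T(v)=\Big\{\alpha:\ \|\alpha\|_\infty\le M,\ \operatorname{div}(\alpha v)=0,\ \operatorname{tr}\alpha=\frac{\theta}{\ell_v}\text{ a.e. on }\Gamma_{\rm in},\ \int_\Omega|\alpha v|\le\Theta\Big\}.$$

This set is convex, and it is nonempty by Lemma 2.3(a),(d). If $v_n\to v$ uniformly, then $\ell_{v_n}\to\ell_v$ a.e., by Lemma 2.3(b) and (S). Hypothesis (i) of Proposition 2.6 follows from (C) and the weak lower semicontinuity of the $L^1$ norm.

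Suppose that (ii) fails for every $R$, along a sequence with $\|v_n\|_\infty\to\infty$. The fields $u_n=v_n/\|v_n\|_\infty$ are bounded in $LL$ by Proposition 2.4, and

$$\|\operatorname{curl}u_n\|_1\le\Theta/\|v_n\|_\infty\to0.$$

A uniform limit of a subsequence has supremum norm one, zero curl, zero divergence and zero normal component. This contradicts the uniqueness in Proposition 2.4.

Proposition 2.6 therefore gives a Beltrami flow with $\alpha\in T(v)$. By Lemma 2.3(a),(c), it has the prescribed twist and $\int_{U(v)}|\alpha v|=\Theta$. Hence $\alpha v=0$ a.e. outside $U(v)$. ∎

## 5. The MHS boundary value theorems

Setting $B=v$ turns each result above into a statement about the MHS system

$$(\operatorname{curl}B)\times B=\nabla P,\qquad\operatorname{div}B=0$$

with constant plasma pressure $P$. The inflow set becomes the positive polarity, and the returning streamlines become the closed coronal loops. The condition $B\times\nu=0$ is the source surface condition of [4]. We record the cases used in coronal modelling, which follow from Theorems 3.1 and 3.2.

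**Theorem 5.1.** *Let $\Omega$ be a half-space, the exterior of a ball, or a spherical shell with a source surface. Prescribe on the photosphere $\Gamma$ any compactly supported Lipschitz normal field $g$, and any bounded function $\alpha_0$ on the positive polarity. Then there is a force-free field $B$ of finite energy, locally log-Lipschitz up to the boundary, such that*

- *$B\cdot\nu=g$ on $\Gamma$ and $\|\alpha\|_\infty\le\|\alpha_0\|_\infty$;*
- *on almost every closed loop, $\alpha$ equals the value of $\alpha_0$ at the positive footpoint.*

*In the shell, $\alpha=0$ on almost every line reaching the source surface. In the unbounded domains, if $\alpha_0$ has one sign, $\alpha=0$ on almost every unbounded line issuing from the positive polarity.*
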